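\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{\bf Pythagoras numbers of rings of regulous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

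\begin{document}
\maketitle

\begin{abstract}
We show that the ring of $k$-regulous functions on a nonsingular real
algebraic variety has finite Pythagoras number, for every $k$ and in every
dimension. On a surface four squares suffice, and we determine exactly
which continuous rational functions are sums of squares of $k$-regulous
functions. In dimension at least two, finiteness was known only for $k=0$.
\end{abstract}

\section{Introduction}\label{sec:1}

Banecki and Kowalczyk \cite{BK} consider two questions about a nonnegative
function $f$ on $\R^n$. When is there a representation
\begin{equation*}
f = h_1^2 + \cdots + h_m^2
\end{equation*}
in which the $h_i$ are rational functions of class $\C^k$? If there is
one, how many summands are needed? Rational functions of class $\C^k$ are
called $k$-regulous \cite{FHMM}. They lie between polynomials, for which
the number of summands cannot be bounded when $n \geq 2$ \cite{CDLR}, and
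arbitrary rational functions, for which $2^n$ summands suffice \cite{Pf}.

For $k=0$ a representation always exists, and again one can take $m=2^n$.
This is deduced in \cite{BK} from a theorem of Mah\'e \cite{Ma} on
strictly positive functions. The argument uses the fact that the $h_i$ are
automatically continuous at the zeros of $f$, and it gives no control of
their derivatives. For $k \geq 1$ and $n \geq 2$, lower bounds for $m$ are
obtained in \cite{BK}, but to our knowledge no upper bound has been found.
Kowalczyk \cite{Ko}, who bounded the number of squares of regular
functions on rational surfaces, points out that the problem is open
already on $\R^2$.

We give an upper bound for all $n$ and $k$. On $\R^2$ we find the best
bound, and on every nonsingular surface we also answer the first question.

\begin{convention}
Real algebraic varieties are affine varieties in the sense of \cite{BCR}.
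From now on $k$ is a positive integer.
\end{convention}

\begin{notation}
A function on a nonsingular real algebraic variety $X$ is
\emph{$k$-regulous} if it is of class $\C^k$ and its restriction to some
Zariski open dense subset is regular. The ring of these functions is
denoted by $\Reg^k(X)$. The \emph{Pythagoras number} $p_2(A)$ of a
commutative ring $A$ is the least $m \leq \infty$ such that each sum of
squares in $A$ is a sum of at most $m$ squares. For vectors over $A$ we
write $\langle v,w\rangle = \sum v_iw_i$ and $|v|^2 = \langle v,v\rangle$.
\end{notation}

Section~\ref{sec:2} is devoted to the general bound.

\begin{theorem}\label{th-finite}
For all positive integers $n$ and $k$,
\begin{equation*}
p_2(\Reg^k(\R^n)) < 2^{n+3}\binom{n+k}{n}.
\end{equation*}
\end{theorem}

If $X \subset \R^n$ is a nonsingular algebraic set, then restriction
defines a homomorphism $\Reg^k(\R^n) \to \Reg^k(X)$ by a result of
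Koll\'ar and Nowak \cite{KN}, and Banecki \cite[Thm.~1.1]{Ba2} proved that
it is surjective. This yields

\begin{corollary}
The ring $\Reg^k(X)$ has finite Pythagoras number for every nonsingular
real algebraic variety $X$.
\end{corollary}

The same holds for the possibly singular affine $k$-regulous varieties of
\cite{FHMM, BK}, whose rings of functions are by definition quotients of
$\Reg^k(\R^n)$.

For $n \geq 3$ the bound in Theorem~\ref{th-finite} has to grow with $k$.
Indeed, a form of degree $2k$ that is a sum of $m$ squares of $k$-regulous
functions is a sum of $m$ squares of forms \cite[Sect.~3]{BK}, and some
sums of squares of ternary forms of degree $k$ require $k+1$ summands
\cite{Sch}. Surfaces behave differently. The following condition governs
that case.

\begin{definition}
A nonnegative function $f$ on a real analytic surface satisfies the
\emph{difference test} (DT for short) of order $k$ at a point $p$ if, in
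some analytic coordinates centered at $p$,
\begin{equation}\label{eq-DT}
\sum_{j=0}^{2k+1} (-1)^j \binom{2k+1}{j} f(z+ju)
= o\Bigl(|u|^k \max_{0 \leq j \leq 2k+1} f(z+ju)^{1/2}\Bigr)
\end{equation}
as $(z,u) \to (0,0)$ in $\R^2 \times \R^2$.
\end{definition}

The next result is established in Section~\ref{sec:3}.

\begin{theorem}\label{th-surface}
Let $f$ be a nonnegative continuous rational function on a nonsingular
real algebraic surface $X$. Then these properties are equivalent:
\begin{conditions}
\item $f$ is a sum of four squares of $k$-regulous functions on $X$.
\item Near each point of $X$, $f$ is a finite sum of squares of functions
of class $\C^k$.
\item $f$ satisfies the DT of order $k$ at each point of $X$.
\end{conditions}
They hold whenever $f$ is of class $\C^{2k}$.
\end{theorem}

Since $p_2(\R(x,y))=4$ by the theorem of Cassels, Ellison and Pfister
\cite{CEP}, and $\R(x,y)$ is the field of fractions of $\Reg^k(\R^2)$, we
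obtain

\begin{corollary}\label{cor-surface}
Let $X$ be a nonsingular real algebraic surface.
\begin{conditions}
\item $p_2(\Reg^k(X)) \leq 4$, with equality for $X = \R^2$.
\item Every nonnegative $2k$-regulous function on $X$ is a sum of four
squares of $k$-regulous functions.
\end{conditions}
\end{corollary}

Part (b) is a rational counterpart, in two variables, of Bony's theorem
\cite{Bo} that a nonnegative $\C^{2k}$ function on an interval is a sum of
two squares of $\C^k$ functions. Hilbert's 17th problem for $k$-regulous
functions was raised by Fichou, Monnier and Quarez \cite{FMQ}. A
sufficient condition in all dimensions, for regular $f$, is due to Banecki
\cite{Ba1}. Two known examples mark the limits of (b).

\begin{example}
The function $x^{2k+2}/(x^2+y^2)$ is $(2k-1)$-regulous on $\R^2$ and is
not a sum of squares of $k$-regulous functions \cite[Sect.~3]{BK}. Thus
$2k$ cannot be lowered. The Motzkin form
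$x^4y^2+x^2y^4+z^6-3x^2y^2z^2$ is nonnegative on $\R^3$ and is not a sum
of squares of $\C^3$ functions, because their cubic Taylor polynomials at
the origin would express it as a sum of squares of forms. Thus (b) fails
in dimension three.
\end{example}

\section{Sums of squares on affine spaces}\label{sec:2}

Throughout this section $D = \binom{n+k}{n}$. Given a long vector $g$ of
$k$-regulous functions, we shall rotate it into a hyperplane without
destroying its differentiability. The rotation is a finite product of
reflections. Each reflection exchanges two rational unit vector fields
that are almost orthogonal to $g$, and the fields are allowed to vary on
finer and finer scales. They exist because the Taylor polynomial of order
$k$ of $g$ at any point takes values in a space of dimension at most $D$.

The first two lemmas provide vectors of length exactly one. The second
uses an induction on dimension in the manner of Mah\'e \cite{Ma}. We rely
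on Pfister's theorem \cite{Pf}, \cite[Ch.~XI]{La}: in a field of
transcendence degree at most $d$ over $\R$, each sum of squares is a sum
of $2^d$ squares.

\begin{lemma}\label{lem-field}
Let $F$ be a field of transcendence degree at most $d$ over $\R$ and let
\begin{equation*}
N_d = (2^d+1)D+1.
\end{equation*}
Then every subspace $E \subset F^{N_d}$ of codimension at most $D$
contains a vector $v$ with $|v|^2=1$.
\end{lemma}

\begin{proof}
Put $r = 2^d+1$. For each nonzero $e \in F^{N_d}$ there is a nonzero
$e' \in F^r$ with $|e'|^2 = |e|^2$. If $|e|^2 \neq 0$, this is Pfister's
theorem. If $|e|^2=0$, then $-1$ is a sum of squares, and we apply the
theorem to $-1$.

Let $e_1, \ldots, e_m$ be an orthogonal basis of $E^\perp$, so that
$m \leq D$. Sending $e_i$ to $e_i'$, placed in the $i$th group of $r$
coordinates, we get an injective isometry of $E^\perp$ into the span of
the first $rD$ standard basis vectors. By Witt's theorem it extends to an
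isometry $\sigma$ of $F^{N_d}$. The vector $v = \sigma^{-1}(0,\ldots,0,1)$
lies in $(E^\perp)^\perp = E$.
\end{proof}

\begin{lemma}\label{lem-ring}
Let $\Lambda$ be an $\R$-subalgebra of $\R(x_1,\ldots,x_n)$ in which all
elements $1+\sum a_i^2$ are invertible. For $d=0,\ldots,n$, let $A_d$ be a
matrix over $\Lambda$ with $N_d$ rows, whose minors of size $N_d-D$
generate the unit ideal. Then there are vectors $w_d$ over $\Lambda$ with
\begin{equation*}
|A_0w_0|^2 + \cdots + |A_nw_n|^2 = 1.
\end{equation*}
\end{lemma}

\begin{proof}
The hypothesis involves finitely many elements of $\Lambda$. We may
therefore assume that $\Lambda$ is obtained from a finitely generated
algebra by inverting the elements $1+\sum a_i^2$. Then $\Lambda$ is
Noetherian. The transcendence degree $t(\mathfrak p)$ of the residue field
of a prime ideal $\mathfrak p$ is at most $n$, and it drops when
$\mathfrak p$ is replaced by a larger prime.

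Let $M_d$ be the module generated by the columns of $A_d$. We prove by
induction on $d$ the following assertion: if $\mathfrak a$ is an ideal and
$t(\mathfrak p) \leq d$ for all primes $\mathfrak p \supset \mathfrak a$,
then some $v \in M_0 \oplus \cdots \oplus M_d$ satisfies
$|v|^2 \equiv 1 \pmod{\mathfrak a}$. The lemma is the case $d=n$,
$\mathfrak a = 0$. For $d=-1$ we have $\mathfrak a = \Lambda$ and take
$v=0$.

Let $d \geq 0$ and $\mathfrak a \neq \Lambda$. If $v' = 2v/(1+|v|^2)$,
then
\begin{equation*}
1-|v'|^2 = \Bigl(\frac{1-|v|^2}{1+|v|^2}\Bigr)^2.
\end{equation*}
Iteration of this formula turns a solution modulo $\sqrt{\mathfrak a}$
into a solution modulo $\mathfrak a$. So we may suppose that $\mathfrak a$
is radical. The total ring of fractions of $\Lambda/\mathfrak a$ is then a
finite product of fields, and over each of them Lemma~\ref{lem-field}
applies to the column space of $A_d$. Clearing denominators, we find
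$b \in M_d$ and $\varphi \in \Lambda$ such that
$|b|^2 \equiv \varphi^2 \pmod{\mathfrak a}$ and $\varphi$ lies in no
minimal prime of $\mathfrak a$. The inductive hypothesis, applied to
$\mathfrak a + (\varphi)$, gives $a \in M_0 \oplus \cdots \oplus M_{d-1}$
and $c \in \Lambda$ with $1-|a|^2 \equiv c\varphi \pmod{\mathfrak a}$. The
vector $v = (2a, cb)/(1+|a|^2)$ has the required property.
\end{proof}

We now introduce the rings to which Lemma~\ref{lem-ring} will be applied.
They are defined by estimates on a slowly varying scale, a device familiar
from the work of Fefferman and Phong \cite{FP} on sums of squares.

\begin{notation}
For functions on a subset of $\R^n$, we write $a \lesssim b$ if
$|a| \leq Cb$ on each bounded part of that subset, with a constant $C$
depending on the part. In estimates of derivatives, $C$ may also depend on
the multi-index. Vectors and matrices are estimated entrywise.
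\end{notation}

Let $\delta$ be a positive function on an open set $\Omega \subset \R^n$.
A $\C^\infty$ function $a$ on $\Omega$ is a \emph{$\delta$-symbol} if
$\partial^\beta a \lesssim \delta^{-|\beta|}$ for all $\beta$. A
$\C^\infty$ map $Y \colon \Omega \to \R^m \setminus \{0\}$ is
\emph{$\delta$-moderate} if
$\partial^\beta Y \lesssim |Y|\delta^{-|\beta|}$ for all $\beta$. The
chain rule and the Leibniz rule give two facts.
\begin{enumerate}[label=(M\arabic*)]
\item Let $Y$ be $\delta$-moderate and let $\Phi$ be a positively
homogeneous $\C^\infty$ function on $\R^m \setminus \{0\}$. Then $\Phi(Y)$
is a $\delta$-symbol if $\Phi$ has degree $0$, and it is $\delta$-moderate
if $\Phi>0$.
\item Sums, products and real powers of positive $\delta$-moderate
functions are $\delta$-moderate.
\end{enumerate}

\begin{definition}
Let $Z \neq \R^n$ be an algebraic subset of $\R^n$. A \emph{scale} with
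zero set $Z$ is a continuous function $\delta \colon \R^n \to [0,1]$,
vanishing exactly on $Z$, such that on $\R^n \setminus Z$ the function
$\delta$ is $\delta$-moderate and some positive integer power of $\delta$
is regular. We denote by $\Lambda_\delta$ the ring of regular functions on
$\R^n \setminus Z$ that are $\delta$-symbols.

A matrix over $\Lambda_\delta$ with $m > D$ rows is
\emph{$\delta$-admissible} if the sum of the squares of its minors of size
$m-D$ is $\gtrsim 1$. A $\C^k$ function $\varphi$ on $\R^n \setminus Z$ is
\emph{$(\delta,s)$-small} if
\begin{equation*}
\partial^\beta \varphi \lesssim \delta^{s-|\beta|} \quad \text{for }
|\beta| \leq k,
\end{equation*}
and it is \emph{$\delta$-small} if this holds for some $s>k$.
\end{definition}

An element of $\Lambda_\delta$ that is $\gtrsim 1$ is invertible in
$\Lambda_\delta$. Hence Lemma~\ref{lem-ring} applies to $\Lambda_\delta$
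and to $\delta$-admissible matrices. The $(\delta,s)$-small functions form
a module over the ring of $\delta$-symbols. For rational $\tau \geq 1$ the
function $\delta^\tau$ is a scale, and every $(\delta,s)$-small function
is $(\delta^\tau,s/\tau)$-small. Finally, induction on the order of
differentiation gives a third fact, valid for any scale $\delta$.
\begin{enumerate}[label=(M\arabic*), start=3]
\item If $Y$ is a nowhere vanishing $\C^\infty$ map and
$\delta\,\partial_iY = B_iY$ for $i=1,\ldots,n$, where the $B_i$ are
matrices of $\delta$-symbols, then $Y$ is $\delta$-moderate.
\end{enumerate}

\begin{lemma}\label{lem-scale}
Let $\delta$ be a scale with zero set $Z$.
\begin{conditions}
\item A $\delta$-small function, extended by $0$ on $Z$, is of class
$\C^k$ on $\R^n$.
\item If $u$ is a locally bounded semialgebraic function on
$\R^n \setminus Z$, then $u \lesssim \delta^{-C}$ for some $C>0$.
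\item If $u$ is regular on $\R^n \setminus Z$, then there is $C>0$ such
that $\partial^\beta u \lesssim \delta^{-C|\beta|}$ for all
$\beta \neq 0$.
\end{conditions}
\end{lemma}

\begin{proof}
In (a) we may assume $Z \neq \varnothing$. Since
$\nabla\delta \lesssim 1$, integration along a shortest segment to $Z$
gives $\delta \lesssim \dist(\cdot,Z)$. The derivatives of order
$j \leq k$ of a $\delta$-small function are thus
$\lesssim \dist(\cdot,Z)^{s-j}$ with $s>k$. Extended by $0$, they are
continuous, and for $j<k$ they have zero differential on $Z$.

For (b), let $\mu(t)$ be the supremum of $|u|$ on the compact set
$\{|x| \leq t,\ \delta(x) \geq 1/t\}$. For large $t$ the function $\mu$ is
finite and semialgebraic, so $\mu(t) \leq t^C$. On a bounded set we use
this with $t = c/\delta(x)$, where $c$ is a large constant.

For (c), write $u$ as a quotient of polynomials whose denominator $\psi$
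has no zeros outside $Z$. Then $\psi^{1+|\beta|}\partial^\beta u$ is a
polynomial, and we apply (b) to $1/\psi$.
\end{proof}

In the next two lemmas $g$ is a column of $m>D$ functions from
$\Reg^k(\R^n)$. The derivatives $\partial^\alpha g$, $|\alpha| \leq k$,
are continuous and semialgebraic. By the \L{}ojasiewicz inequality
\cite[Thm.~2.6.6]{BCR}, applied to $|x-y|$ and
$|\partial^\alpha g(x) - \partial^\alpha g(y)|$ on $\R^{2n}$, there is a
rational number $\theta \in (0,1)$ such that they are $\theta$-H\"older on
every bounded set. We fix such a $\theta$ and put $s = k+\theta$.

\begin{lemma}\label{lem-approx}
For every scale $\delta$ there is a $\delta$-admissible matrix $A$ with
$m$ rows such that $A^\T g$ is $(\delta,s)$-small.
\end{lemma}

\begin{proof}
We work outside the zero set of $\delta$. Write $g = G/W$, where $G$ is a
column of polynomials and $W$ is a nonzero polynomial, and let
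$e = \max(\deg G, k+\deg W)$. For a polynomial $u$ of degree at most $e$,
consider the row
\begin{equation*}
Ju = (\delta^{|\beta|}\partial^\beta u)_{|\beta| \leq e},
\end{equation*}
and let $\|u\|_x$ be the maximum of $|u|$ on the ball with center $x$ and
radius $\delta(x)$. Rescaling to the unit ball shows that $|Ju(x)|$ is
comparable to $\|u\|_x$, and that $\|uu'\|_x$ is comparable to
$\|u\|_x\|u'\|_x$, with constants depending only on $n$ and $e$. For a
column of polynomials we apply $J$ to each entry and obtain a matrix.

Choose a positive integer $q$ such that $\delta^q$ and $\delta^{qs}$ are
regular, and set
\begin{equation*}
\varepsilon = \delta^s \Bigl(\sum_{|\beta| \leq e}
(\delta^{|\beta|}\partial^\beta W)^{2q}\Bigr)^{1/2q}, \qquad
H = \varepsilon^{-1}JG.
\end{equation*}
Then $\varepsilon>0$, the function $\varepsilon^{2q}$ is regular, and
$\varepsilon(x)$ is comparable to $\delta(x)^s\|W\|_x$. We have
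\begin{equation*}
\delta\,\partial_i(\delta^{|\beta|}\partial^\beta u) =
|\beta|(\partial_i\delta)\,\delta^{|\beta|}\partial^\beta u +
\delta^{|\beta|+1}\partial_i\partial^\beta u,
\end{equation*}
and $\partial_i\delta$ is a $\delta$-symbol. By (M3) and (M1), $JW$ and
$\varepsilon$ are $\delta$-moderate. The same identity now gives
\begin{equation}\label{eq-ode}
\delta\,\partial_iH = HB_i,
\end{equation}
where the $B_i$ are matrices of $\delta$-symbols.

Let $T_x$ be the Taylor polynomial of order $k$ of $g$ at $x$, and let
$H_1(x)$ be the value at $x$ of $\varepsilon^{-1}J(WT_x)$. Taylor's
formula gives $\|G - WT_x\|_x \lesssim \delta(x)^s\|W\|_x$. The columns of
$H_1(x)$ lie in the span of the $D$ vectors $\partial^\alpha g(x)$,
$|\alpha| \leq k$. Therefore
\begin{equation}\label{eq-rank}
H - H_1 \lesssim 1, \qquad \operatorname{rank} H_1 \leq D.
\end{equation}
For a row $a \in \R^m$, the number $|aH_1(x)|$ is comparable to
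$\delta(x)^{-s}\|aT_x\|_x$. Hence, uniformly in $a$,
\begin{equation}\label{eq-jet}
a\,\partial^\alpha g \lesssim \delta^{s-|\alpha|}(|a| + |aH|) \quad
\text{for } |\alpha| \leq k.
\end{equation}

Let $M = (H, I_m)$ be obtained by appending the identity matrix to $H$.
For each set $I$ of $m$ column indices, let $M_I$ be the corresponding
square submatrix and $\Delta_I = \det M_I$. One of these determinants
equals $1$. By \eqref{eq-ode} and multilinearity,
$\delta\,\partial_i\Delta_I$ is a linear combination of the $\Delta_{I'}$
whose coefficients are $\delta$-symbols. So the vector $(\Delta_I)_I$ is
$\delta$-moderate by (M3). Put $\Sigma = \sum_I \Delta_I^{2q}$. For each
$I$ and each index $j \in I$ belonging to the identity block, define a row
$a_{I,j}$ by
\begin{equation*}
a_{I,j}\,c = \Sigma^{-1}\Delta_I^{2q-1}\det M_I[j,c] \quad \text{for }
c \in \R^m,
\end{equation*}
where $M_I[j,c]$ is $M_I$ with the column $j$ replaced by $c$. We let $A$
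be the matrix with columns $a_{I,j}^\T$.

Each entry of $a_{I,j}M$ is either $0$ or of the form
$\pm\Delta_I^{2q-1}\Delta_{I'}/\Sigma$. By (M1), both $a_{I,j}$ and
$a_{I,j}H$ consist of $\delta$-symbols. Let $r = r(I)$ be the number of
columns of $H$ occurring in $M_I$. For constant $c$, the determinants
$\Delta_I$ and $\det M_I[j,c]$ are polynomials multiplied by one and the
same factor $\delta^l\varepsilon^{-r}$, with $l$ an integer. The $2q$th
power of this factor is regular. It follows that $A$ is a matrix over
$\Lambda_\delta$.

The $\Delta_I$ with $r(I)=r$ are, up to sign, the minors of size $r$ of
$H$. The largest of their absolute values is comparable to the product of
the $r$ largest singular values of $H$. By \eqref{eq-rank}, all singular
values after the first $D$ are $\lesssim 1$. Thus at each point there is
$I$ with $r(I) \leq D$ and $\Delta_I^{2q}/\Sigma \gtrsim 1$. For this $I$,
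the $m-r(I)$ rows $a_{I,j}$ contain a square submatrix of size $m-r(I)$
equal to $\Delta_I^{2q}/\Sigma$ times the identity. Hence $A$ is
$\delta$-admissible.

Finally, let $a = a_{I,j}$. By \eqref{eq-ode},
$\partial^\gamma H = \delta^{-|\gamma|}HB_\gamma$, where $B_\gamma$ is a
matrix of $\delta$-symbols. Since $aH$ consists of $\delta$-symbols, the
Leibniz rule and induction on $|\gamma|$ give
$(\partial^\gamma a)H \lesssim \delta^{-|\gamma|}$. Applying
\eqref{eq-jet} at each point to the row $\partial^\gamma a$, we get
\begin{equation*}
(\partial^\gamma a)(\partial^\alpha g) \lesssim
\delta^{s-|\gamma|-|\alpha|} \quad \text{for } |\alpha| \leq k.
\end{equation*}
So $ag$ is $(\delta,s)$-small.
\end{proof}

Lemma~\ref{lem-approx} will allow us to replace a scale by its powers. The
next lemma serves to enlarge the zero set. Let $\mathcal P$ be the compact
set of orthogonal projection matrices of size $m$ and rank at least $m-D$.

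\begin{lemma}\label{lem-jump}
Let $Z \subsetneq Z' \subsetneq \R^n$ be algebraic sets and let
$P \colon \R^n \to \R^l$ be a polynomial map with zero set $Z'$. Assume
that $S = Z' \setminus Z$ is a submanifold of dimension $d$ on which the
Jacobian matrix $P'$ has rank $n-d$. Assume also that there is a regular
map $\Pi \colon S \to \mathcal P$ with $\Pi\,\partial^\alpha g = 0$ on $S$
for $|\alpha| \leq k$.

Let $\delta$ be a scale with zero set $Z$, and let $\tau$ be a
sufficiently large integer such that $\rho = \delta^\tau$ is regular on
$\R^n \setminus Z$. Then
\begin{equation*}
\delta' = (\rho^{-2} + |P|^{-2})^{-1/2},
\end{equation*}
extended by $0$, is a scale with zero set $Z'$, and there is a
$\rho$-admissible matrix $A$ with $m$ rows such that $A^\T g$ is
$\delta'$-small.
\end{lemma}

\begin{proof}
We have $\delta' \leq \min(\rho,|P|) \leq 1$, so $\rho$ and $P$ are
$\delta'$-moderate outside $Z'$. By (M1) and (M2), $\delta'$ is a scale.

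We first extend $\Pi$ in a suitable way. A regular function $a/b$ on $S$
extends to the regular function $ab/(b^2+|P|^2)$ on $\R^n \setminus Z$. In
particular, $\Pi = E/\psi$ on $S$, where $E$ is a polynomial matrix and
$\psi$ is a polynomial with no zeros outside $Z$. The Moore--Penrose
inverse of $P'$ is regular on $S$, because the rank is constant there.
Extend it to a regular matrix $B$ on $\R^n \setminus Z$, and put
\begin{equation*}
r_0(x) = x, \qquad r_{i+1}(x) = r_i(x) - B(x)P(r_i(x)), \qquad
Q(x) = \frac{E(r_k(x))}{\psi(x)}.
\end{equation*}
These maps are regular on $\R^n \setminus Z$, and $Q = \Pi$ on $S$.

Let $x$ vary near a fixed point of $S$, and let $t = \dist(x,S)$. Then $t$
is comparable to $|P(x)|$. We claim that
\begin{equation*}
r_i(x) - x = O(t), \qquad \dist(r_i(x),S) = O(t^{i+1}).
\end{equation*}
Assume this for some $i$ and write $r_i(x) = y+\nu$, where $y$ is the
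point of $S$ nearest to $r_i(x)$. The vector $\nu$ is normal to $S$ at
$y$, so $B(y)P'(y)\nu = \nu$. Moreover, $B(x) = B(y)+O(t)$ and
$P(y+\nu) = P'(y)\nu + O(|\nu|^2)$. Therefore
$r_{i+1}(x) = y + O(t^{i+2})$, which proves the claim.

Now let $y$ be the point of $S$ nearest to $r_k(x)$. Then $x-y = O(t)$ and
$E(r_k(x)) = E(y) + O(t^{k+1})$. The symmetric matrix $E(y)$ annihilates
the Taylor polynomial of order $k$ of $g$ at $y$. Hence
$Q^\T g = O(t^s)$. It follows that the derivatives of $Q^\T g$ of order at
most $k$ vanish on $S$. Those of order $k$ are locally $\theta$-H\"older,
so $\partial^\beta(Q^\T g) = O(t^{s-|\beta|})$ for $|\beta| \leq k$. Also,
$\dist(Q,\mathcal P) = O(t)$. Thus the semialgebraic functions
$|\partial^\beta(Q^\T g)|/|P|^{s-|\beta|}$ and $\dist(Q,\mathcal P)/|P|$,
defined to be $0$ on $S$, are locally bounded on $\R^n \setminus Z$. By
Lemma~\ref{lem-scale}(b) and (c), there is $C>0$ such that
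\begin{align}
\partial^\beta(Q^\T g) &\lesssim \delta^{-C}|P|^{s-|\beta|}
\quad \text{for } |\beta| \leq k, \label{eq-Q1}\\
\dist(Q,\mathcal P) &\lesssim \delta^{-C}|P|, \label{eq-Q2}\\
\partial^\beta Q &\lesssim \delta^{-C|\beta|}
\quad \text{for } \beta \neq 0. \label{eq-Q3}
\end{align}
Neither $Q$ nor $C$ depends on $\tau$. We take $\tau > C/\theta$; in
particular, $\delta^{-C} \leq \rho^{-1}$.

Let $A_1$ be the matrix given by Lemma~\ref{lem-approx} for the scale
$\rho$. Set
\begin{equation*}
\chi_0 = \Bigl(\frac{\rho^2}{\rho^2+|P|^2}\Bigr)^{k+1}, \qquad
\chi_1 = \Bigl(\frac{|P|^2}{\rho^2+|P|^2}\Bigr)^{k+1}, \qquad
A = (\chi_0Q,\ \chi_1A_1).
\end{equation*}
The map $(\rho,P)$ is $\rho$-moderate on $\R^n \setminus Z$. So $\chi_0$
and $\chi_1$ belong to $\Lambda_\rho$, and $\chi_0$ is $\rho$-moderate.
Since $\chi_0|P| \leq \rho$, \eqref{eq-Q2} gives $\chi_0Q \lesssim 1$.
Together with \eqref{eq-Q3}, this shows that $A$ is a matrix over
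$\Lambda_\rho$.

Fix a bounded set and a small constant $c>0$. At the points of this set
where $|P| \leq c\rho$, the function $\chi_0$ is bounded away from $0$,
and by \eqref{eq-Q2} the matrix $Q$ is close to $\mathcal P$. Hence the
largest minor of size $m-D$ of $\chi_0Q$ is bounded away from $0$ there.
At the remaining points $\chi_1$ is bounded away from $0$, and the same
conclusion holds for $\chi_1A_1$. So $A$ is $\rho$-admissible.

Outside $Z'$ we have $\chi_0 = (\delta'/|P|)^{2k+2}$ and
$\chi_1 = (\delta'/\rho)^{2k+2}$, and both functions are
$\delta'$-moderate. Using $2k+2 \geq s$ and \eqref{eq-Q1}, we obtain, for
$|\beta| \leq k$,
\begin{align*}
\partial^\beta(\chi_1A_1^\T g) &\lesssim
\chi_1\rho^s(\delta')^{-|\beta|} \leq (\delta')^{s-|\beta|},\\
\partial^\beta(\chi_0Q^\T g) &\lesssim
\rho^{-C/\tau}\chi_0|P|^s(\delta')^{-|\beta|} \leq
(\delta')^{s-C/\tau-|\beta|}.
\end{align*}
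As $s - C/\tau > k$, the vector $A^\T g$ is $\delta'$-small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-finite}]
Let
\begin{equation*}
N = 2(N_0+\cdots+N_n) = 2\bigl((2^{n+1}+n)D+n+1\bigr) \leq 2^{n+3}D.
\end{equation*}
It is enough to show that, for $g \in \Reg^k(\R^n)^N$, the function
$|g|^2$ is a sum of $N-1$ squares in $\Reg^k(\R^n)$. We divide the $N$
coordinates into two halves, and each half into blocks of sizes
$N_0,\ldots,N_n$. Lemmas~\ref{lem-approx} and~\ref{lem-jump} will be
applied to the blocks of $g$, with a common exponent $s>k$.

By Lemma~\ref{lem-field}, there is a vector $u$ of rational functions,
supported in one block of size $N_n$, with $|u|^2=1$ and
$\langle g,u\rangle=0$. We choose algebraic sets
\begin{equation*}
\varnothing = Z_0 \subsetneq Z_1 \subsetneq \cdots \subsetneq Z_\ell
\subsetneq \R^n
\end{equation*}
such that $u$ is regular outside $Z_\ell$ and each pair
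$Z_{i-1} \subset Z_i$ satisfies the assumptions of Lemma~\ref{lem-jump}
for all blocks of $g$. This is done from the top down, using the fact that
the restriction of a continuous rational function on $\R^n$ to an
algebraic set is regular on a Zariski open dense subset of that set
\cite{KN}, \cite[Thm.~4.1]{FHMM}. Given $Z_i \neq \varnothing$, let the
components of $P$ generate its ideal. After removing an algebraic subset
$Z_{i-1}$ of smaller dimension, we are left with a nonsingular set on
which all $\partial^\alpha g$, $|\alpha| \leq k$, are regular, and on each
irreducible component of which the derivatives of each block span a space
of constant dimension. We take for $\Pi$ the projection onto the
orthogonal complement of this span.

For a scale $\delta$, a \emph{$\delta$-field} will mean a vector
$v \in \Lambda_\delta^N$, supported in one of the two halves, such that
$|v|^2=1$ and $\langle g,v\rangle$ is $\delta$-small. We apply
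Lemma~\ref{lem-ring} to the matrices that Lemmas~\ref{lem-approx}
and~\ref{lem-jump} provide for the blocks of one half, and put
$v = (A_0w_0,\ldots,A_nw_n)$. This gives two statements.
\begin{enumerate}[label=(F\arabic*)]
\item For every scale $\delta$, each half supports a $\delta$-field $v$
such that $\langle g,v\rangle$ is $(\delta,s)$-small.
\item If $\delta$ is a scale with zero set $Z_{i-1}$, then there are a
power $\rho = \delta^\tau$, a scale $\delta' \leq \rho$ with zero set
$Z_i$, and a vector that is both a $\rho$-field and a $\delta'$-field.
\end{enumerate}
For (F2), note that $\Lambda_\rho \subset \Lambda_{\delta'}$, and that a
$\C^k$ function on $\R^n \setminus Z_{i-1}$ which is $\delta'$-small is
also $\rho$-small.

Call a scale $\delta$ \emph{good} if, for every $\delta$-field $v$, there
is an orthogonal matrix $U$ over $\Lambda_\delta$ such that
\begin{equation}\label{eq-good}
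Uv \text{ is constant and } Ug \text{ extends to an element of }
\Reg^k(\R^n)^N.
\end{equation}
It suffices to find $U$ for a single $\delta$-field $v$. Indeed, let $v'$
be a $\delta$-field supported in the other half, and let $w = v-v'$. Then
$|w|^2=2$, and $I_N-ww^\T$ is a reflection exchanging $v$ and $v'$. The
matrix $U' = U(I_N-ww^\T)$ satisfies $U'v' = Uv$ and
\begin{equation*}
U'g = Ug - (\langle g,v\rangle - \langle g,v'\rangle)\,Uw.
\end{equation*}
The last term is rational and $\delta$-small, hence $k$-regulous by
Lemma~\ref{lem-scale}(a). So \eqref{eq-good} holds for $U'$ and $v'$. A
$\delta$-field supported in the same half as $v$ is reached in two such
steps, through a field given by (F1).

Consequently, if $\delta$ is good, $\delta' \leq \delta$ is a scale, and
some vector is both a $\delta$-field and a $\delta'$-field, then $\delta'$
is good. By (F1), this applies to $\delta' = \delta^\tau$ for rational
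$\tau \in [1,s/k)$. By iteration, all powers $\delta^\tau$ of a good
scale, with $\tau \geq 1$ rational, are good.

The constant scale $1$ is good, as we see by taking $U=I_N$ and a standard
basis vector for $v$. Using (F2) for $i=1,\ldots,\ell$, we arrive at a
good scale $\delta$ with zero set $Z_\ell$. The vector $u$ is bounded and
$\langle g,u\rangle = 0$. By Lemma~\ref{lem-scale}(c), it is a
$\delta^\tau$-field for a large integer $\tau$. Let $U$ satisfy
\eqref{eq-good} for $u$. Then $Ug$ is a vector of $k$-regulous functions,
$|Ug|^2 = |g|^2$, and $Ug$ is orthogonal to the constant unit vector $Uu$.
Its coordinates in an orthonormal basis of $(Uu)^\perp$ express $|g|^2$ as
a sum of $N-1$ squares.
\end{proof}

\section{Sums of squares on surfaces}\label{sec:3}

This section is independent of the preceding one. We first check that the
DT is necessary.

\begin{lemma}\label{lem-DT}
Let $f$ be a nonnegative function near $0 \in \R^2$. If $f$ is a finite
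sum of squares of $\C^k$ functions, or if $f$ is of class $\C^{2k}$, then
$f$ satisfies \eqref{eq-DT}.
\end{lemma}

\begin{proof}
Let $\Delta$ be the left side of \eqref{eq-DT} and let $M$ be the maximum
on its right side. Clearly $|\Delta| \leq 2^{2k+1}M^2$. Recall that the
difference of order $2k+1$ annihilates polynomials of degree at most $2k$.

If $f$ is of class $\C^{2k}$, then Taylor's formula at $z$ gives
$\Delta = o(|u|^{2k})$. The geometric mean of the two bounds is
$o(|u|^kM)$.

Suppose that $f = |g|^2$ with $g$ of class $\C^k$, and let $T$ be the
Taylor polynomial of order $k$ of $g$ at $z$. The maximum $e$ of $|g-T|$
at the points $z+ju$ is $o(|u|^k)$, and at these points $f$ differs from
$|T|^2$ by at most $2eM+e^2$. Hence
\begin{equation*}
|\Delta| \leq 2^{2k+1}\min(M^2,\ 2eM+e^2) \leq 3 \cdot 2^{2k+1}eM.
\qedhere
\end{equation*}
\end{proof}

For the converse we write $f = h\bar h$ locally, by selecting half of the
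complex zeros and poles of $f$, as one does for polynomials in one
variable (compare \cite{Bo}). The selection must keep nearby zeros and
poles together. A bar denotes conjugation of the coefficients of a series.

\begin{lemma}\label{lem-local}
Let $f$ be a nonzero germ at $0 \in \R^2$ of a nonnegative continuous
function. Assume that $f$ is a quotient of real analytic germs and
satisfies \eqref{eq-DT}. Then $f = h\bar h$, where $h$ belongs to the
field of fractions of $\CC\{x,y\}$ and extends to a complex-valued $\C^k$
function near $0 \in \R^2$.
\end{lemma}

\begin{proof}
\emph{Step 1. Construction of $h$.} After a real linear change of
coordinates, which preserves \eqref{eq-DT}, we can write
\begin{equation*}
f = f_* \prod_P P^{e_P},
\end{equation*}
where $f_*$ is a unit of $\CC\{x,y\}$, the $e_P$ are nonzero integers, and
the $P$ are distinct irreducible Weierstrass polynomials in
$\CC\{x\}[y]$, each of degree equal to its multiplicity at $0$. Since $f$
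is real, $\bar f_* = f_*$ and $e_{\bar P} = e_P$. By Puiseux's theorem,
after a substitution $x=t^m$ all roots of all the $P$ lie in $\CC\{t\}$.
They have order at least $m$. The roots of each $P$ are simple and form
one orbit under the substitutions $t \mapsto \zeta t$, $\zeta^m=1$.

Call $\eta \in \CC\{t\}$ \emph{symmetric} if
$\bar\eta(t) = \eta(\zeta t)$ for some $\zeta$ with $\zeta^m=1$. Writing
$\zeta = \omega^2$, we see that this holds exactly when $\eta(\omega t)$
has real coefficients for some $\omega$ with $\omega^{2m}=1$. The roots of
$P$ are symmetric if and only if $P = \bar P$. In that case $P$ vanishes
on a real arc $(\pm t^m, \eta(\omega t))$ and changes sign across it. As
$f$ is nonnegative and bounded, $e_P$ is then even and positive. It
follows that $f_*(0)>0$.

A series is symmetric if and only if all its truncations are, because
there are finitely many $\zeta$. If $\eta$ is not symmetric, we call its
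shortest nonsymmetric truncation the \emph{head} of $\eta$. If $c$ is a
head, of degree $\lambda$ in $t$, then
\begin{equation}\label{eq-head}
\eta \text{ is nonsymmetric with head } c \iff \ord(\eta-c) > \lambda.
\end{equation}
For $P \neq \bar P$, the heads of the roots of $P$ form an orbit $O(P)$.
The conjugate orbit is $O(\bar P)$, and it differs from $O(P)$ since heads
are not symmetric. Select one orbit from each pair of conjugate orbits,
call $P$ \emph{selected} if $O(P)$ is, and put
\begin{equation*}
h = \sqrt{f_*} \prod_{P = \bar P} P^{e_P/2}
\prod_{P \text{ selected}} P^{e_P}.
\end{equation*}
Then $h\bar h = f$. A real zero of a selected $P$ is also a zero of
$\bar P$, so $h$ is analytic on a punctured neighborhood of $0$ in $\R^2$.

Weierstrass division and decomposition into partial fractions give
\begin{equation}\label{eq-pf}
h = h_0 + \sum_c h_c,
\end{equation}
where $h_0 \in \CC\{x,y\}$, the sum is over finitely many heads $c$ from
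selected orbits, and $h_c$ is a nonzero proper fraction in $y$ over
$\CC\{t\}[1/t]$, all of whose poles have head $c$. Fix $c$ and let
$\lambda$ be its degree; then $\lambda \geq \ord c \geq m$. We substitute
\begin{equation}\label{eq-subst}
y = c(t) + t^\lambda Y.
\end{equation}
In view of \eqref{eq-head}, there is an integer $\mu$ such that
\begin{equation}\label{eq-hc}
h_c = t^\mu \frac{N(t,Y)}{M(t,Y)},
\end{equation}
where $M, N \in \CC\{t\}[Y]$, the polynomial $M$ is monic,
$M(0,Y) = Y^{\deg M}$, $\deg N < \deg M$, and $N(0,Y) \neq 0$.

\emph{Step 2. We have $\mu > k\lambda$.} Write $c = c_0+\kappa t^\lambda$,
where $c_0$ is the preceding truncation, which is symmetric. In this step
we replace $t$ by a suitable $\omega t$ in all series, so that $c_0$ has
real coefficients and $x = \pm t^m$. This does not affect orders.

Let $\mathcal B = \CC[[t,Y]][1/t]$ and let $\nu$ be the $t$-adic valuation
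of its field of fractions. By means of \eqref{eq-subst} we regard
meromorphic germs in $x,y$ as elements of this field. A factor
$y-\eta = (c-\eta)+t^\lambda Y$ is a unit of $\mathcal B$ whenever
$\ord(\eta-c) \leq \lambda$. Each root of a factor of $\bar h$ is either
symmetric or has its head in an orbit that was not selected. So
\eqref{eq-head} and \eqref{eq-pf} show that
\begin{equation}\label{eq-unit}
\bar h \text{ is a unit of } \mathcal B \quad \text{and} \quad
h - h_c \in \mathcal B.
\end{equation}
The residue of $t^{-\mu}h_c$ modulo $t$ is a nonzero polynomial in $1/Y$
without constant term, hence not a power series in $Y$. Consequently,
\begin{equation}\label{eq-dist}
\nu(h_c - b) \leq \mu \quad \text{for all } b \in \mathcal B.
\end{equation}

Choose a real number $\tau \neq 0$ such that
$\ord(\eta - c - j\tau t^\lambda) \leq \lambda$ for all roots $\eta$ of
all the $P$ and for $j=1,\ldots,2k+1$. This excludes finitely many $\tau$.
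Let $f_j$ be obtained from $f$ by replacing $Y$ with $Y+j\tau$. Then
$f_0 = f$, $\nu(f_j) = \nu(f)$, and $f_j \in \mathcal B$ for $j \geq 1$.
Hence
\begin{equation*}
\Delta = \sum_{j=0}^{2k+1} (-1)^j \binom{2k+1}{j} f_j
\end{equation*}
satisfies $\Delta - f \in \mathcal B$. The elements $h$, $\bar h$, $f_j$
and $\Delta$ are quotients of series in $\CC[Y][[t]]$ that converge for
each fixed $Y$ and small $t$. Thus for all but finitely many real
$\sigma$, their orders in $t$ after the substitution $Y = \sigma-\kappa$
are given by $\nu$. Fix such a $\sigma$. The substitution amounts to
restriction to the real arc
\begin{equation*}
z(t) = (\pm t^m,\ c_0(t) + \sigma t^\lambda), \qquad t>0.
\end{equation*}
On this arc $|\bar h|^2 = f$, so $\nu(\bar h) = \nu(f)/2$. Condition
\eqref{eq-DT}, with $z = z(t)$ and $u = (0,\tau t^\lambda)$, gives
$\nu(\Delta) > k\lambda + \nu(f)/2$. By \eqref{eq-unit}, the quotient
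$\Delta/\bar h$ is of the form $h_c-b$ with $b \in \mathcal B$. Now
\eqref{eq-dist} yields
\begin{equation*}
\mu \geq \nu(\Delta/\bar h) > k\lambda.
\end{equation*}

\emph{Step 3. Differentiability.} We return to $x=t^m$. Let $\mathcal N$
be the ring of all fractions $N/M$ with $M,N \in \CC\{t\}[Y]$, $M$ monic,
$M(0,Y) = Y^{\deg M}$ and $\deg N \leq \deg M$. It contains $\CC\{t\}$ and
is stable under $\partial_Y$, $Y\partial_Y$ and $t\partial_t$. In the
coordinates $(t,Y)$,
\begin{equation*}
\partial_y = t^{-\lambda}\partial_Y, \qquad
m\,\partial_x = t^{-m}(t\partial_t - \lambda Y\partial_Y)
- t^{1-m}c'(t)\,t^{-\lambda}\partial_Y.
\end{equation*}
Since $\lambda \geq \ord c \geq m$, both operators map $t^a\mathcal N$
into $t^{a-\lambda}\mathcal N$ for each integer $a$. By \eqref{eq-hc} and
Step~2, all derivatives of $h_c$ in $x,y$ of order at most $k$ belong to
$t\mathcal N$.

Let $(x,y)$ be a real point near $0$ with $x \neq 0$, and let $t^m=x$.
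Then $t = \omega r$ with $r>0$ and $\omega^{2m}=1$. Because $c$ is not
symmetric, the polynomial $c(\omega r)$ in $r$ has a nonreal coefficient.
Hence
\begin{equation*}
|y - c(t)| \geq |\operatorname{Im} c(t)| \geq \gamma|t|^\lambda
\end{equation*}
for small $t$, with a constant $\gamma>0$. In other words,
$|Y| \geq \gamma$. Each element of $\mathcal N$ is bounded when
$|Y| \geq \gamma$ and $t$ is small. By \eqref{eq-pf}, the derivatives of
$h-h_0$ of order at most $k$ are therefore $O(|x|^{1/m})$. By continuity
this estimate holds on a whole punctured neighborhood of $0$. So $h-h_0$,
extended by $0$ at the origin, is of class $\C^k$.
\end{proof}

To pass from germs to global representations we use two tools from the
work of Kucharz and Kurdyka on linear equations. A locally bounded
rational function on a nonsingular surface is regular outside a finite set
\cite[Lemma~3.6]{KK}. Also, on a surface, division by the greatest common
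divisor reduces the common zeros of finitely many germs to at most one
point (compare \cite[Lemma~2.3]{KK}).

\begin{proof}[Proof of Theorem~\ref{th-surface}]
Obviously (a) implies (b). By Lemma~\ref{lem-DT}, (b) implies (c), and (c)
holds if $f$ is of class $\C^{2k}$. Assume (c). The irreducible components
of $X$ are disjoint, so we can suppose that $X$ is irreducible and
$f \neq 0$. By the theorems of Artin and Pfister
\cite[Ch.~6]{BCR}, $f = |b|^2$ for some $b \in \R(X)^4$. The components of
$b$ are locally bounded, so the set $F$ of points at which $b$ is not
regular is finite. Write $b = b_0/\psi$, where $b_0$ and $\psi$ are
regular on $X$ and $\psi$ vanishes exactly on $F$. For
$w \in \R^4 \setminus \{0\}$, let
\begin{equation*}
S(w) = I_4 - 2ww^\T/|w|^2
\end{equation*}
be the reflection in the hyperplane orthogonal to $w$.

Let $p \in F$, and let $z$ denote analytic coordinates centered at $p$ in
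which \eqref{eq-DT} holds. Taking real and imaginary parts in
Lemma~\ref{lem-local} and appending two zeros, we get a vector $h_p$ of
four real meromorphic germs at $p$, which is of class $\C^k$ and satisfies
$|h_p|^2 = f$. Changing its sign if necessary, we can assume that
$h_p \neq b$. The ring of real analytic germs at $p$ is factorial. Hence
$b-h_p$ is a meromorphic multiple of a vector $w_p$ of analytic germs
without a common factor. The vector $w_p$ has no zeros in a punctured
neighborhood of $p$. Since $|b|^2 = |h_p|^2$, we have
\begin{equation}\label{eq-refl}
S(w_p)\,b = h_p.
\end{equation}
By the \L{}ojasiewicz inequality, there is an integer $c$ such that
$|w_p| \geq |z|^c$ and $|\psi| \geq |z|^c$ near $p$. We take the same $c$
for all $p \in F$ and fix an integer $L > k+5c(k+1)$.

Choose a regular map $w_0 \colon X \to \R^4$ such that $w_0-w_p$ vanishes
to order at least $L$ at each $p \in F$. The image of $X \setminus F$
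under $-w_0/\psi^L$ is a semialgebraic set of dimension at most $2$. Pick
$a \in \R^4$ outside this image and set $w = w_0+\psi^La$. Then $w$ is
regular on $X$, it has no zeros outside $F$, and $w-w_p$ still vanishes to
order at least $L$ at each $p \in F$. The vector $h = S(w)\,b$ is regular
on $X \setminus F$ and satisfies $|h|^2=f$.

Near $p \in F$ we have $|w| \geq |z|^c/2$, and \eqref{eq-refl} gives
\begin{equation*}
h - h_p = (S(w)-S(w_p))\,b = \frac{E}{|w|^2|w_p|^2\psi},
\end{equation*}
where $E$ is analytic and vanishes to order at least $L$ at $p$. The
denominator is analytic, with absolute value at least $|z|^{5c}/4$. So the
derivatives of $h-h_p$ of order at most $k$ are $O(|z|^{L-k-5c(k+1)})$,
and they tend to $0$ at $p$. Thus $h$ extends to a vector of four
$k$-regulous functions on $X$, and (a) holds.
\end{proof}

\end{document}
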